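# On optimally accurate resampling for Gaussian-subordinated long-memory processes of unknown Hermite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonlinear long-memory series, the theory of resampling has been largely confined to consistency, and the known rates deteriorate as dependence strengthens. We consider $X_t=G(Z_t)$, where $G$ is a possibly discontinuous function of Hermite rank $m$ and the Gaussian series $Z_t$ has covariances of order $k^{-\alpha}$, with $\alpha m<1$. We construct a bootstrap that is fitted to products of block averages under a hypothesized mean and needs no knowledge of $G$, $m$ or $\alpha$. It approximates the distribution of the sample mean, and gives one- and two-sided confidence limits, with error $O(n^{-1/3+\varepsilon})$ when $\alpha m\le 2/3$ and $O(n^{-(1-\alpha m)+\varepsilon})$ otherwise. The exponent $1/3$ is minimax optimal for the distributional approximation. It does not fall as $\alpha\downarrow0$, and blocks of length $n^{1/3}$ serve for all ranks. In contrast, when $m=1$, no distribution estimator that is not given the mean can beat $n^{-\alpha/2}$; this covers subsampling and the block bootstrap with any block length. We also obtain an explicit consistent estimator of the Hermite rank and a reduction principle for arbitrary statistics of growing blocks.

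## 1. Introduction

A basic task for time series resampling is to approximate the distribution $F_n$ of $\bar X_n-\mu$, where $\bar X_n$ is the average of a stationary stretch $X_1,\ldots,X_n$ with mean $\mu$. Under short-range dependence (SRD), the accuracy of such approximations is well understood. Best block lengths are known [13], and a studentized block bootstrap captures the skewness that a normal approximation misses [11].

Much less is known under long-range dependence (LRD). The standard nonlinear model is $X_t=G(Z_t)$, with $Z_t$ Gaussian and covariances decaying like $k^{-\alpha}$. The limit of $\bar X_n$ depends on the Hermite rank $m$ of $G$, and is normal only if $m=1$ [9, 23]. Zhang, Lahiri and Nordman [26] found the best block lengths for estimating the variance of $\bar X_n$ in this model. These lengths depend on hidden features of $G$, and even the best one can be very inaccurate: the relative error is of order $n^{-\alpha/2}$ when the Hermite coefficient of order $m+1$ is non-zero and $\alpha(m+1)<1$. Their paper closes with two open problems, namely block selection for distribution estimation and estimation of $m$.

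Behind the first problem is the question of how accurate resampling inference can be under LRD at all. We show that the loss of accuracy under strong dependence is avoidable. Write $\beta=\alpha m$.

* A bootstrap that imposes the hypothesized mean has error $n^{-1/3}+n^{\beta-1}$, up to a factor $n^\varepsilon$, for every rank and memory exponent. So do the coverage probabilities of the resulting confidence limits (Theorem 4.1, Corollary 4.2). For small $\alpha$, this is below many successive powers of $n^{-\alpha/2}$, the scale on which corrections to the limit law occur.
* The exponent $1/3$ in the distributional approximation cannot be improved. When $m=1$ and the mean is not imposed, no method improves on $n^{-\alpha/2}$ (Theorem 4.3).
* The Hermite rank is recovered by thresholding one fourth-moment ratio, with error probability smaller than any power of $n$ (Theorem 3.3).

The reason is that the large errors of block statistics under LRD have a rigid form. Up to a remainder of the size familiar from SRD, the errors of all block statistics are linear combinations of the same finitely many random variables. We fit those variables as nuisance parameters. A translation of $G$ cannot be separated from them, but the hypothesized mean and the rank fix that translation.

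Section 2 describes the processes and block statistics. Section 3 gives their large-sample properties and the rank estimator. Section 4 presents the bootstrap, its accuracy and the lower bounds. Section 5 treats estimating equations, and Section 6 concludes. Proofs are in the appendices.

We close this section with related work. The block bootstrap is valid in this model only for normal limits [16], whereas subsampling is consistent for every rank [14] and for general statistics [2, 5]. A heuristic balance in [2] suggests subsamples of order $n^{1/2}$. Finite-sample bounds for block sampling with Gaussian linear processes appear in [25]. Higher-order improvements under LRD are known for parametric Gaussian models [1] and for the sieve bootstrap with linear processes [20]. We know of none for an unknown $G$. A test of $m=1$ is given in [4], and [26] suggests that higher moments might identify $m$. Our reduction principle extends the expansions of [8, 15], which concern functions of one observation; see [7] for wavelet scalograms. We also borrow bootstrap test inversion [6], a moment technique of Nourdin and Nualart [17], and the spectral perturbation approach to lower bounds of [10].

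## 2. Preliminaries: LRD processes and block products

### 2.1. Class of processes

Let $\{Z_t\}$ be stationary Gaussian with mean zero, variance one and covariances $\gamma_Z$. Let $X_t=G(Z_t)$, $\mu=\mathrm EX_0$ and $J_k=\mathrm E[G(Z_0)H_k(Z_0)]$, where $H_k$ is the $k$th Hermite polynomial. The Hermite rank is the least $k\ge1$ with $J_k\ne0$.

Fix $\alpha>0$ and an integer $m\geq1$ with $\beta\equiv\alpha m<1$, and fix constants $M,M_2,M_3,\ldots$. Let $\mathcal P$ be the class of processes satisfying the following conditions.

**(C1)** For some $C_0\in[1/M,M]$, $|\gamma_Z(k)-C_0k^{-\alpha}|\le Mk^{-1-\alpha}$ for all $k\ge1$. The spectral density of $Z_t$ is at least $1/M$.

**(C2)** $G$ has Hermite rank $m$, $|J_m|\ge1/M$, and $\|X_0-\mu\|_p\le M_p$ for all integers $p\ge2$.

Condition (C1) covers fractional Gaussian noise and invertible FARIMA processes. Condition (C2) requires no smoothness. None of our procedures uses $\alpha$, $m$ or the constants.

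Put $\xi_t=Z_t/\sqrt{C_0}$, with covariances $\gamma(k)\sim k^{-\alpha}$ and spectral density $f$. For a centered normal variable $\zeta$ of variance $v$, let $\zeta^{[k]}=v^{k/2}H_k(\zeta/\sqrt v)$ be its $k$th Wick power. Then
$$X_t-\mu=\sum_{k\ge m}\frac{a_k}{k!}\,\xi_t^{[k]},\qquad a_k=J_kC_0^{k/2}.$$
For $\nu\in(0,1)$, let $\xi^\nu_t$ be the centered Gaussian FARIMA series with spectral density
$$g_\nu(\lambda)=\frac{|2\sin(\lambda/2)|^{\nu-1}}{2\Gamma(\nu)\cos(\pi\nu/2)}.$$
Its covariances are $k^{-\nu}+O(k^{-1-\nu})$.

An event holds *with high probability* (w.h.p.) if its complement has probability $O(n^{-A})$ for every $A$, uniformly over $\mathcal P$. We write $Y_n\lesssim y_n$ if $|Y_n|\le n^\varepsilon y_n$ w.h.p. for every $\varepsilon>0$. This follows, for example, if $\|Y_n\|_p=O(y_n\log n)$ for every $p$. Constants $C,c>0$ do not depend on $n$ or on the member of $\mathcal P$.

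### 2.2. Block products

Let $\bar X_{i,\ell}$ be the average of $X_i,\ldots,X_{i+\ell-1}$. Unless stated otherwise, $\ell=\lfloor n^{1/3}\rfloor$. Take block positions $x=(x_1,\ldots,x_r)$ with $x_1\ge0$ and $x_{i+1}-x_i\ge2$, and a window length $L\ge(x_r+1)\ell$. For a centering value $\theta$, define
$$U(x;\theta)=\frac1N\sum_{s=0}^{N-1}\prod_{i=1}^r\big(\bar X_{s+\lfloor x_i\ell\rfloor+1,\ell}-\theta\big),\qquad N=n-L+1.$$
The usual block variance estimator multiplies a block average by itself. Here the blocks in a product are separated, which keeps short-lag covariances out of the bias.

## 3. Properties of block statistics under LRD

### 3.1. A reduction principle

For $\Phi:\mathbb R^L\to\mathbb R$, put $\Phi_s=\Phi(\xi_{s+1},\ldots,\xi_{s+L})$ and define
$$\Psi_\Phi(u)=\mathrm E\,\Phi(\xi_1+u,\ldots,\xi_L+u),\qquad h_q=\frac1{NL}\sum_{s=0}^{N-1}\sum_{t=1}^L\xi_{s+t}^{[q]}.$$
By hypercontractivity, $\|h_q\|_p\le Cn^{-q\alpha/2}$ for $q<1/\alpha$ and $L\le n/2$.

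**Theorem 3.1.** *Assume (C1), and let $p\ge2$ and $L\le n/2$. For every measurable $\Phi$ with $\Phi_0\in L^p$,*
$$\Big\|\frac1N\sum_{s=0}^{N-1}\Phi_s-\sum_{0\le q<1/\alpha}\frac{\Psi_\Phi^{(q)}(0)}{q!}\,h_q\Big\|_p\le C\|\Phi_0\|_p\Big(\frac{L\log n}{n}\Big)^{1/2},$$
*where $C$ does not depend on $\Phi$ or $L$.*

**Remark 1.** An indicator $\Phi$ gives the subsampling distribution of an arbitrary statistic. The $q$th term can be as large as $(L/n)^{q\alpha/2}$, which is why block methods are slow for small $\alpha$. However, the variables $h_q$ are the same for every $\Phi$.

### 3.2. Expansion of block products

Fix an integer $Q$ and put $K=3Q$. Let $\mathcal V_r$ be the set of loopless multigraphs $V=(v_{ij})_{i<j}$ on $\{1,\ldots,r\}$ whose degrees $d_1,\ldots,d_r$ are at most $K$. Write $|V|$ for the number of edges, and set
$$I_V(x;\nu)=\int_{[0,1]^r}\prod_{i<j}\frac{(x_j+y_j-x_i-y_i)^{-\nu v_{ij}}}{v_{ij}!}\,dy.$$
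A parameter $\vartheta=(\nu,b_m,\ldots,b_K,\eta_1,\ldots,\eta_{Q-1})$ defines a polynomial and a linear functional,
$$\psi(z)=\sum_{k=m}^K\frac{b_kz^k}{k!},\qquad \Lambda(P)=P(0)+\sum_{q=1}^{Q-1}\eta_q\frac{P^{(q)}(0)}{q!}.$$
These give the model
$$\mathcal M(x;\vartheta)=\sum_{V\in\mathcal V_r}w_V\,I_V(x;\nu),\qquad w_V=\Lambda\Big(\prod_{i=1}^r\psi^{(d_i)}\Big).$$

**Proposition 3.2.** *Fix $r\ge2$, $Q\ge1/\alpha$ and the ratio $L/\ell$, and let $\ell\asymp n^{1/3}$. Let $\vartheta^\circ$ have $\nu=\alpha$, $b_k=a_k\ell^{-(k-m)\alpha/2}$ and $\eta_q=\ell^{q\alpha/2}h_q\,1\{q<1/\alpha\}$. For every $p$, uniformly over $\mathcal P$,*
$$\sup_x\big\|\ell^{r\beta/2}U(x;\mu)-\mathcal M(x;\vartheta^\circ)\big\|_p\le Cn^{-1/3}\sqrt{\log n}.$$

The proof gives a bias of order $1/\ell$ and a random error of order $(\ell/n)^{1/2}$, up to a logarithm. This is the trade-off known from SRD, and it explains the choice $\ell=n^{1/3}$.

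### 3.3. Estimating the Hermite rank

Center at $\theta=\bar X_n$ and take $L=30\ell$. Put $\hat\sigma^2=U(0,12)$, and let $\hat\sigma_2^2$ be the same statistic with $2\ell$ in place of $\ell$. Define
$$\kappa_k=\sum_{i_1+i_2+i_3=k}\Big(\frac{k!}{i_1!\,i_2!\,i_3!}\Big)^2,$$
so that $\kappa_1,\kappa_2,\kappa_3,\ldots=3,15,93,\ldots$. Set
$$\hat m=\min\Big\{k\ge1:\frac{U(0,12,17,29)}{\hat\sigma^4}\le1.7\,\kappa_k\Big\},\qquad\tilde\beta=\log_2\frac{\hat\sigma^2}{\hat\sigma_2^2},\qquad\tilde\alpha=\frac{\tilde\beta}{\hat m}.$$

**Theorem 3.3.** *W.h.p., $\hat m=m$ and $c\le\hat\sigma\ell^{\beta/2}\le C$. Also, $\tilde\alpha-\alpha\lesssim n^{-\alpha/6}$.*

Thus $m$ and $\alpha$ can be estimated separately, although the covariance decay of $X_t$ reveals only their product. On the negligible event where a quantity here or below is undefined, it may be set arbitrarily.

## 4. A bootstrap with optimal accuracy

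### 4.1. Construction

Put
$$Q=\lfloor1/\tilde\alpha\rfloor+2,\qquad K=3Q,\qquad R=10Q^2,\qquad L=(3R+2)\ell,$$
and let $B_r=\prod_{i=1}^r[3i,3i+1]$. For a hypothesized mean $\theta$, proceed as follows.

**Step 1.** With $\hat m$ in place of $m$, let $\hat\vartheta=(\hat\nu,\hat b,\hat\eta)$ be a measurable minimizer of
$$\sum_{r=2}^R\int_{B_r}\big[\hat\sigma^{-r}U(x;\theta)-\mathcal M(x;\vartheta)\big]^2dx$$
over the compact set
$$|\nu-\tilde\alpha|\le\frac1{\log n},\quad |b_{\hat m}|\ge\frac1{\log n},\quad|b_k|\le\frac{\log n}{\ell^{(k-\hat m)\nu/2}},\quad|\eta_q|\le n^{-\tilde\alpha/4}.\tag{4.1}$$

**Step 2.** Discard $\hat\eta$ and put $\hat a_k=\hat\sigma\ell^{k\hat\nu/2}\hat b_k$. Generate a fresh FARIMA series $\xi_t^{\hat\nu}$ and set
$$X_t^*=\theta+\sum_{k=\hat m}^K\frac{\hat a_k}{k!}\,(\xi_t^{\hat\nu})^{[k]},\qquad t=1,\ldots,n.$$

**Step 3.** Let $\hat F_\theta$ be the bootstrap distribution function of $\bar X_n^*-\theta$, and put $\pi_n(\theta)=\hat F_\theta(\bar X_n-\theta)$.

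For $0\le u_1<u_2\le1$, the confidence set is
$$\mathcal C_n=\{\theta\in\Theta_n:u_1<\pi_n(\theta)\le u_2\},\qquad\Theta_n=\{\theta:|\theta-\bar X_n|\le\hat\sigma n^{-\tilde\beta/6}\}.$$
The search range $\Theta_n$ has width of order $n^{-\beta/3}$, much larger than the standard error of $\bar X_n$.

### 4.2. Accuracy

The following is our main result. Put $\rho_n=n^{-1/3}+n^{\beta-1}$.

**Theorem 4.1.** *For every $m\ge1$ and $\alpha\in(0,1/m)$,*
$$\|\hat F_\mu-F_n\|_\infty\lesssim\rho_n.$$
*More generally, $\|\hat F_\theta-F_n\|_\infty\lesssim\rho_n+n^{\beta/6}|\theta-\mu|$ simultaneously for all $|\theta-\mu|\le n^{-\beta/6}$.*

For comparison, let $\mathcal C_n^\circ(u_1,u_2)=\{\theta\in\Theta_n:u_1<F_n(\bar X_n-\theta)\le u_2\}$ be the oracle interval, which uses the unknown $F_n$.

**Corollary 4.2.** *For every $\varepsilon>0$, uniformly over $\mathcal P$ and $u_1,u_2$,*
$$\mathrm P(\pi_n(\mu)\le u_1)=u_1+O(n^\varepsilon\rho_n),\qquad\mathrm P(\mu\in\mathcal C_n)=u_2-u_1+O(n^\varepsilon\rho_n).$$
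*Moreover, for some $c>0$, w.h.p.,*
$$\mathcal C_n^\circ(u_1+n^{-c},u_2-n^{-c})\subset\mathcal C_n\subset\mathcal C_n^\circ(u_1-n^{-c},u_2+n^{-c}).$$

The inclusions show that the coverage accuracy costs nothing in first-order length.

**Remark 2.** Take $G(z)=z+0.5z^2$ and $\alpha=0.2$. The best block variance estimator of [26] has relative error of order $n^{-1/10}$, even with $\alpha$ known. Here the whole distribution is approximated with error $n^{-1/3+\varepsilon}$. The same rate holds for $G=H_2+H_3$, where the limit is non-normal.

### 4.3. Optimality

**Theorem 4.3.** *Suppose the constants defining $\mathcal P$ are large enough. There is $c>0$ such that the following hold for all large $n$.*

*(i) Let $m=1$. Every estimator $\hat F$ based on $X_1,\ldots,X_n$ and $\alpha$ satisfies*
$$\sup_{\mathcal P}\mathrm P\big(\|\hat F-F_n\|_\infty\ge cn^{-\alpha/2}\big)\ge c.$$

*(ii) Let $m\ge1$ and $\varepsilon>0$. Every estimator $\hat F$, even one that is given $\mu$, $G$ and $\alpha$, satisfies*
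$$\sup_{\mathcal P}\mathrm P\big(\|\hat F-F_n\|_\infty\ge n^{-1/3-\varepsilon}\big)\ge c.$$

By (ii), Theorem 4.1 attains the minimax exponent whenever $\beta\le2/3$. By (i), for $m=1$ and $\alpha<2/3$, no block selection rule can make ordinary subsampling or the block bootstrap match it. Both lower bounds concern the approximation of $F_n$, rather than coverage error.

## 5. Extending the scope of statistics

Because $G$ need not be smooth, the method applies to estimating equations without any linearization. Let $Y_t=\tilde G(Z_t)$, and let the parameter $\theta_0$ satisfy $\mathrm E\chi(Y_0,\theta_0)=0$. This covers M-estimation, and quantiles through $\chi(y,\theta)=1\{y\le\theta\}-p$. Let $\pi_n^\chi(\theta)$ be the output of Section 4.1 for the series $\chi(Y_t,\theta)$ and hypothesized mean zero.

**Corollary 5.1.** *If the series $\chi(Y_t,\theta_0)$ belongs to $\mathcal P$, then $\{\theta:u_1<\pi_n^\chi(\theta)\le u_2\}$ covers $\theta_0$ with probability $u_2-u_1+O(n^\varepsilon\rho_n)$ for every $\varepsilon>0$.*

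This is the first assertion of Corollary 4.2, applied to that series.

## 6. Concluding remarks

Strong memory need not limit the rate at which resampling inference becomes accurate. Once the common low-frequency errors are fitted and the mean is imposed, the block length $n^{1/3}$ and the error rate $n^{-1/3}$ no longer depend on $\alpha$ or on the ranks of $G$, provided $\beta\le2/3$.

Three limitations remain. For $\beta>2/3$, our upper and lower bounds do not match, because the bootstrap does not reproduce the short-memory part of the variance. The results are not uniform as $J_m\to0$, which is the rank instability discussed in [3]. Finally, Step 1 uses a number of moments that grows very quickly with $1/\alpha$. We have not optimized it and make no finite-sample or computational claims.

## Appendix A: Gaussian bounds and proof of Theorem 3.1

The covariances of $\xi_t$ and $\xi_t^\alpha$ differ by a summable sequence, so $f-g_\alpha$ is bounded. Since $f$ is also bounded below,
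$$f(\lambda)\ge c|\lambda|^{\alpha-1},\qquad|\lambda|\le\pi.\tag{A.1}$$
For a finitely supported real sequence $k_t$, write $k\cdot\xi=\sum_tk_t\xi_t$.

**Lemma A.1.** *(a) Let $\phi$ be supported in an interval of length 3, with supremum norm and Lipschitz constant at most $B$. For $|x|\le\pi$,*
$$\Big|\sum_tk_te^{itx}\phi(t/L)\Big|^2\le CB^2\big(L^\alpha+L|x|^{1-\alpha}\big)\|k\cdot\xi\|_2^2.$$
*(b) If $k,k'$ are supported in $\{1,\ldots,L\}$ and $j\ge4L$, then*
$$\Big|\sum_{s,t}k_sk_t'\gamma(j+t-s)-j^{-\alpha}\sum_sk_s\sum_tk_t'\Big|\le C(L/j)^{1+\alpha}\|k\cdot\xi\|_2\|k'\cdot\xi\|_2.$$

*Proof.* (a) Let $\hat\phi(\lambda)=\sum_t\phi(t/L)e^{it\lambda}$. By Parseval's identity and Cauchy–Schwarz, the left side is at most
$$C\|k\cdot\xi\|_2^2\int_{-\pi}^\pi\frac{|\hat\phi(\lambda)|^2}{f(x-\lambda)}\,d\lambda.$$
By (A.1), $1/f(x-\lambda)\le C(|x|^{1-\alpha}+L^{\alpha-1}+L^{1+\alpha}\lambda^2)$. Also $\int|\hat\phi|^2\le CB^2L$, and $\int\lambda^2|\hat\phi|^2\le CB^2/L$ by taking differences in $t$. This proves (a).

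(b) Replacing $\gamma(i)$ by $i^{-\alpha}$ costs at most $Cj^{-1-\alpha}L|k|_2|k'|_2$. This is within the stated bound, as $f$ is bounded below. Now expand
$$(j+t-s)^{-\alpha}-j^{-\alpha}=j^{-\alpha}\sum_{i\ge1}\binom{-\alpha}{i}\Big(\frac Lj\Big)^i\Big(\frac tL-\frac sL\Big)^i.$$
Apply the binomial theorem to the last factor, and then (a) with $x=0$ to each monomial in $t/L$ and $s/L$. The total is at most $C(L/j)^\alpha\sum_{i\ge1}(1+i)^2(2L/j)^i$ times the two norms. $\square$

The next lemma adapts the argument of [17] to functions of several variables.

**Lemma A.2.** *Let $\mathcal H_s$ be finitely many subspaces of a Gaussian Hilbert space, and let $\varrho_{st}$ be the largest correlation between elements of $\mathcal H_s$ and $\mathcal H_t$. Suppose $\Phi_s$ is $\mathcal H_s$-measurable and has no Wiener chaos component of order less than $d\ge1$. For $p\ge2$,*
$$\Big\|\sum_s\Phi_s\Big\|_p\le C_{p,d}\max_s\|\Phi_s\|_p\Big(\sum_{s,t}\varrho_{st}^d\Big)^{1/2}.$$

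*Proof.* Let $D$, $\delta$ and $\mathsf L$ be the Malliavin derivative, divergence and Ornstein–Uhlenbeck generator. Put $u_s=(D(-\mathsf L)^{-1})^d\Phi_s$, so that $\Phi_s=\delta^du_s$. Meyer's inequalities [18, Section 1.5; 17, Section 2] give
$$\|D^ju_s\|_p\le C\|\Phi_s\|_p\quad(0\le j\le d),\qquad\|\delta^du\|_p\le C\sum_{j=0}^d\|D^ju\|_p.$$
Since $D^ju_s$ takes values in $\mathcal H_s^{\otimes(d+j)}$,
$$\Big|\sum_sD^ju_s\Big|^2\le\sum_{s,t}\varrho_{st}^d\,|D^ju_s|\,|D^ju_t|.$$
Take $L^{p/2}$ norms. $\square$

Let $\bar X_L=\bar X_{1,L}$ and $c_1=\min(\alpha,1-\beta)/4$. Taking $\mathcal H_s=\mathrm{span}(\xi_s)$, with $d=m$ and $d=m+1$, gives
$$\|\bar X_L-\mu\|_p\le CL^{-\beta/2},\qquad\Big\|\bar X_L-\mu-\frac{a_m}{m!\,L}\sum_{t=1}^L\xi_t^{[m]}\Big\|_p\le CL^{-\beta/2-c_1}.\tag{A.2}$$

**Proof of Theorem 3.1.** Let $\mathcal H_s=\mathrm{span}(\xi_{s+1},\ldots,\xi_{s+L})$. Let $e_s\in\mathcal H_s$ have covariance one with each of these variables. Lemma A.1(a) gives $\|e_s\|_2\le CL^{\alpha/2}$.

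By Lemma A.1(b), for $j\ge4L$ the covariance form on $\mathcal H_0\times\mathcal H_j$ is $T_0+T_1$, where
$$T_0=j^{-\alpha}e_0\otimes e_j,\qquad\|T_0\|\le C(L/j)^\alpha,\qquad\|T_1\|\le C(L/j)^{1+\alpha}.$$
In particular, $\varrho_{0j}\le C(L/j)^\alpha$. Chaos projections are bounded on $L^p$. Hence Lemma A.2 with $d=\lceil1/\alpha\rceil$ bounds the contribution of all chaoses of order at least $1/\alpha$ by $C\|\Phi_0\|_p(L\log n/n)^{1/2}$.

Now let $1\le q<1/\alpha$, and let $f_q\in\mathcal H_0^{\otimes q}$ be the $q$th chaos kernel of $\Phi_0$. The Cameron–Martin formula gives
$$\Psi_\Phi(u)=\mathrm E\big[\Phi_0\exp(ue_0-u^2\|e_0\|_2^2/2)\big],\qquad\frac{\Psi_\Phi^{(q)}(0)}{q!}=\langle f_q,e_0^{\otimes q}\rangle.$$
Let $Y_s$ be the $q$th chaos component of $\Phi_s$ minus $\langle f_q,e_0^{\otimes q}\rangle L^{-1}\sum_{t=1}^L\xi_{s+t}^{[q]}$. The last average has norm at most $CL^{-q\alpha/2}$, so $\|Y_s\|_2\le C\|\Phi_0\|_2$.

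The kernel of $Y_0$ is orthogonal to $e_0^{\otimes q}$, so $T_0^{\otimes q}$ contributes nothing to $\mathrm EY_0Y_j$. Therefore
$$|\mathrm EY_0Y_j|\le C\|\Phi_0\|_2^2\,(L/j)^{1+q\alpha},\qquad j\ge4L.$$
Summing over lags gives $\|N^{-1}\sum_sY_s\|_2\le C\|\Phi_0\|_2(L/n)^{1/2}$. Hypercontractivity extends this bound to $L^p$. $\square$

## Appendix B: Block products and the fitted parameters

### B.1. Proof of Proposition 3.2

Let $b_k=a_k\ell^{-(k-m)\alpha/2}$ for all $k\ge m$, and put $\psi_\infty(z)=\sum_{k\ge m}b_kz^k/k!$. For real $z$, this is $\ell^{\beta/2}$ times the mean of $X_0-\mu$ after $\xi_0$ is shifted by $z\ell^{-\alpha/2}$. Since $|a_k|\le C^k\sqrt{k!}$, for complex $|z|\le1$ we have
$$|\psi_\infty^{(d)}(z)|\le C^{d+1}\sqrt{d!}\;\ell^{-(d-m)_+\alpha/2}.\tag{B.1}$$

Let $\Phi_s$ be the summand in $\ell^{r\beta/2}U(x;\mu)$. By (A.2) and Hölder's inequality, $\|\Phi_0\|_p\le C$. Times $t_1<\cdots<t_r$ taken from the $r$ blocks are more than $\ell$ apart. Averaging the diagram formula [22] over them gives
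$$\Psi_\Phi(z\ell^{-\alpha/2})=\operatorname*{ave}_{t_1,\ldots,t_r}\sum_V\prod_{i<j}\frac{[\ell^\alpha\gamma(t_j-t_i)]^{v_{ij}}}{v_{ij}!}\prod_{i=1}^r\psi_\infty^{(d_i)}(z),\tag{B.2}$$
where $V$ ranges over all loopless multigraphs on $r$ vertices.

The diagram formula is standard for polynomials, and it extends to our $G$ by density. Indeed, the expectation of a product of $r$ functions is continuous on $L^r$. The series is continuous on $L^2$ for large $\ell$, because $\prod_i\sqrt{d_i!}\le r^{|V|}\prod_{i<j}v_{ij}!$. Both sides of (B.2) are analytic in $z$.

By this inequality and (B.1), the term of $V$ is at most $C^{|V|+1}\ell^{-\alpha e(V)/2}$, where
$$e(V)=\sum_i(d_i-m)_+\ge2|V|-rm.$$
Graphs outside $\mathcal V_r$ have $e(V)>K-m\ge2/\alpha$. The number of graphs with a given $|V|$ grows polynomially, so these graphs contribute $O(1/\ell)$ in total.

In the finitely many remaining terms, replacing $\psi_\infty$ by $\psi$ costs $O(1/\ell)$. By (C1) and a Riemann sum approximation, replacing the averaged covariance product by $I_V(x;\alpha)$ also costs $O(1/\ell)$. Thus, uniformly for $|z|\le1$,
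$$\Psi_\Phi(z\ell^{-\alpha/2})=\sum_{V\in\mathcal V_r}I_V(x;\alpha)\prod_i\psi^{(d_i)}(z)+O(1/\ell).$$
Cauchy's estimates give the same error for derivatives at zero. Since $\|\eta_q\|_p\le C$, Theorem 3.1 completes the proof. $\square$

We also need the effect of a change of centering. Expand the product in powers of $\theta-\mu$ and use (A.2). For all $|\theta-\mu|\le\ell^{-\beta/2}$,
$$\ell^{r\beta/2}|U(x;\theta)-U(x;\mu)|\le\ell^{\beta/2}|\theta-\mu|\,\Xi(x),\qquad\sup_x\|\Xi(x)\|_p\le C,\tag{B.3}$$
where $\Xi$ does not depend on $\theta$.

### B.2. Proof of Theorem 3.3

In $\vartheta^\circ$, every $\eta_q$ and every $b_k$ with $k>m$ is $\lesssim n^{-\alpha/6}$. Also $\bar X_n-\mu\lesssim n^{-\beta/2}$. Proposition 3.2 and (B.3) therefore give, for fixed $x$,
$$\ell^{r\beta/2}U(x;\bar X_n)-a_m^r\sum_{V:\,d_1=\cdots=d_r=m}I_V(x;\alpha)\lesssim n^{-\alpha/6}.$$
For $r=2$ the sum has one positive term, which is the same for $\ell$ and $2\ell$. This proves the claim about $\hat\sigma$ and gives $\tilde\beta-\beta\lesssim n^{-\alpha/6}$.

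For $r=4$, an $m$-regular graph has $v_{12}=v_{34}=i_1$, $v_{13}=v_{24}=i_2$ and $v_{14}=v_{23}=i_3$, with $i_1+i_2+i_3=m$. Put $z_i=x_i+y_i$ for $x=(0,12,17,29)$. Then
$$\begin{aligned}
D_1&=(z_2-z_1)(z_4-z_3)\in[121,169],\\
D_2&=(z_3-z_1)(z_4-z_2)\in[256,324],\\
D_3&=(z_4-z_1)(z_3-z_2)\in[112,180].
\end{aligned}$$
Up to an error $\lesssim n^{-\alpha/6}$, the ratio $U(0,12,17,29)/\hat\sigma^4$ equals
$$\sum_{i_1+i_2+i_3=m}\Big(\frac{m!}{i_1!\,i_2!\,i_3!}\Big)^2\,\frac{\int D_1^{-\alpha i_1}D_2^{-\alpha i_2}D_3^{-\alpha i_3}\,dy}{\int D_1^{-\beta}\,dy}.$$
As $\beta<1$, each quotient of integrals lies between $121/324$ and $169/112$. The sum therefore lies in $[0.37\kappa_m,\,1.51\kappa_m]$.

Finally, $\kappa_k=\mathrm E|\omega_1+\omega_2+\omega_3|^{2k}$ for independent $\omega_j$ uniform on the unit circle. Hence $\kappa_k$ is log-convex, and $\kappa_{k+1}/\kappa_k\ge\kappa_2/\kappa_1=5$. It follows that $1.7\kappa_k\le0.34\kappa_m$ for $k<m$, and so $\hat m=m$ w.h.p. $\square$

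### B.3. Accuracy of the fit

**Lemma B.1.** *(a) If all edge multiplicities of $V\in\mathcal V_r$ are at most $m$, then $I_V(\cdot\,;\alpha)$ is not in the span of the other $I_{V'}(\cdot\,;\alpha)$, $V'\in\mathcal V_r$, in $L^2(B_r)$.*

*(b) For $r=2$, index graphs by their number of edges. Then $\partial_\nu I_m(\cdot\,;\alpha)$ is not in the span of $I_0(\cdot\,;\alpha),\ldots,I_K(\cdot\,;\alpha)$ in $L^2(B_2)$.*

*Proof.* By analyticity, a linear relation on $B_r$ extends to the region where all $x_{i+1}-x_i>1$. As $y=x_2-x_1\to\infty$, the functions in (b) have the distinct orders $y^{-\alpha m}\log y$ and $y^{-\alpha v}$, $0\le v\le K$. This proves (b).

For (a), suppose that $\sum_{V'}c_{V'}I_{V'}=0$. Put
$$E_j(x)=\sum_{|V'|=j}c_{V'}\prod_{i<k}\frac{(x_k-x_i)^{-\alpha v'_{ik}}}{v'_{ik}!}.$$
If $j$ were the least index with $E_j\not\equiv0$, then $\lambda^{\alpha j}\sum c_{V'}I_{V'}(\lambda x)\to E_j(x)$ as $\lambda\to\infty$, a contradiction. So $E_{|V|}\equiv0$ on $x_1<\cdots<x_r$.

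Continue this identity analytically in $\mathbb C^r$ along a loop that winds once around the hyperplane $x_i=x_k$ and around no other. The term of $V'$ is multiplied by $\exp(-2\pi\sqrt{-1}\,\alpha v'_{ik})$. By linear independence of characters, the terms sharing a given array $(\alpha v'_{ik}\bmod1)_{i<k}$ sum to zero.

Since $0\le\alpha v_{ik}<1$, every $V'$ with the same array as $V$ has $v'_{ik}\ge v_{ik}$ for all $i<k$. If also $|V'|=|V|$, then $V'=V$. Hence $c_V=0$. $\square$

By Theorem 3.3, w.h.p. $Q$ takes one of two deterministic values, both at least $1/\alpha$. We treat each value in turn. From now on, put
$$b_k=a_k\ell^{-k\alpha/2}/\hat\sigma,\qquad\Delta=n^{-1/3}+n^{\beta/6}|\theta-\mu|.$$
Let $\vartheta$ be $\vartheta^\circ$ with these rescaled coefficients. Write $b^o$ for the vector of the $b_k$ with $k$ odd and $m\le k\le K$. All bounds below hold simultaneously for $|\theta-\mu|\le n^{-\beta/6}$.

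**Lemma B.2.** *Possibly after replacing every $\hat b_k$ by $(-1)^k\hat b_k$, which does not change $\hat F_\theta$,*
$$|\hat\nu-\alpha|\lesssim\Delta,\qquad|\hat b_k-b_k|\lesssim\Delta\ \ (k\text{ even}),\qquad|\hat b^o-b^o|\,(|\hat b^o|+|b^o|)\lesssim\Delta.$$

*Proof.* W.h.p., $\vartheta$ satisfies (4.1) and $|b_m|\asymp1$. The model $\mathcal M$ is homogeneous of degree $r$ in $b$. Proposition 3.2, Minkowski's inequality and (B.3) show that the criterion at $\vartheta$ is $\lesssim\Delta^2$. Since $\hat\vartheta$ is a minimizer,
$$\|\mathcal M(\cdot\,;\hat\vartheta)-\mathcal M(\cdot\,;\vartheta)\|_{L^2(B_r)}\lesssim\Delta,\qquad2\le r\le R.\tag{B.4}$$

*The exponent.* Take $r=2$. By Lemma B.1(b), there is a bounded linear functional that vanishes on every $I_v(\cdot\,;\alpha)$ and equals one on $\partial_\nu I_m(\cdot\,;\alpha)$. Apply it to the difference in (B.4). As $|\hat\nu-\alpha|\le2/\log n$, this gives
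$$(\hat\nu-\alpha)\Big[\hat w_m(1+o(1))+\sum_{v\ne m}O(|\hat w_v|)\Big]\lesssim\Delta.$$
By (4.1), $\hat w_m\ge(\log n)^{-2}/2$ and the other $\hat w_v$ are $O(n^{-\alpha/5})$. Hence $|\hat\nu-\alpha|\lesssim\Delta$.

*The graph weights.* We may now replace $\hat\nu$ by $\alpha$ in (B.4). Lemma B.1(a) yields
$$|\hat w_V-w_V|\lesssim\Delta\quad\text{whenever all }v_{ij}\le m.\tag{B.5}$$

*Removing the nuisance functional.* Put $\tau=b_m^2$ and consider the differential operators
$$\mathcal A=\psi^{(m-1)}\psi^{(m)}\frac d{dz},\qquad\Pi_\tau=\prod_{q=1}^{Q-1}\Big(1-\frac{\mathcal A}{q\tau}\Big).$$
The restriction $\psi^{(m-1)}(0)=0$ gives $\mathcal Az^q=q\tau z^q+O(z^{q+1})$. For $m=1$, this restriction is the hypothesized mean.

Thus $\mathcal A$ acts triangularly on $\mathrm{span}(z,\ldots,z^{Q-1})$ modulo $z^Q$, with eigenvalues $\tau,\ldots,(Q-1)\tau$. By the Cayley–Hamilton theorem, $\Pi_\tau$ annihilates this space. It also fixes constants. Therefore
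$$\Lambda(\Pi_\tau P)=P(0)\quad\text{for every polynomial }P,\tag{B.6}$$
whatever the values of $\eta$.

The same identity holds for the fitted quantities, with $\hat\tau=\hat b_m^2$. Let $\hat\Pi_\tau$ be formed from $\hat\psi$ but with the true $\tau$. Then $\hat\Pi_\tau-\hat\Pi_{\hat\tau}$ maps into polynomials vanishing at zero, on which $\hat\Lambda$ involves only $\hat\eta$. If $\hat P$ has coefficients bounded by a power of $\log n$, (4.1) gives
$$\hat\Lambda(\hat\Pi_\tau\hat P)=\hat P(0)+O(n^{-\alpha/5}|\hat\tau-\tau|).\tag{B.7}$$

Let $N_0=QK+1$ and $P=(\psi^{(m)})^{2N_0}P_0$. Here $P_0$ is one of the following: the constant $1$; $\psi^{(k)}$ with $k$ even; or $\psi^{(k)}\psi^{(k')}$ with $k,k'$ odd. Define $\hat P$ in the same way from $\hat\psi$.

By the product rule, $\Pi_\tau P$ is a linear combination of products $\prod_{i=1}^r\psi^{(d_i)}$, with bounded coefficients that depend only on $\tau$. The same combination gives $\hat\Pi_\tau\hat P$. Products with some $d_i>K$ vanish. Each application of $\mathcal A$ adds the factors $\psi^{(m-1)}\psi^{(m)}$ and differentiates one other factor. So in every remaining product:

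* $r\le2N_0+2Q\le R$, and $\sum_i d_i$ is even;
* at least $2N_0$ of the $d_i$ equal $m$, and at most $2Q$ differ from $m$.

Such a sequence is the degree sequence of a graph with all multiplicities at most $m$. To see this, note that the degrees different from $m$ total at most $2QK\le2N_0-2$. Join those vertices by single edges to distinct vertices of degree $m$. The residual degrees are $m$ or $m-1$, at least two of them equal $m$, and their sum is even. They are realized by a loopless multigraph, since the largest is at most the sum of the others [12].

Consequently, (B.5) applies to every term. With (B.6) and (B.7), it gives
$$|\hat\tau^{N_0}\hat P_0(0)-\tau^{N_0}P_0(0)|\lesssim\Delta+n^{-\alpha/5}|\hat\tau-\tau|.$$
Taking $P_0=1$ and absorbing the last term shows that $|\hat\tau-\tau|\lesssim\Delta$. The other choices of $P_0$ then give $|\hat b_k-b_k|\lesssim\Delta$ for even $k$, and $\|\hat b^o\hat b^{o\top}-b^ob^{o\top}\|_F\lesssim\Delta$ in Frobenius norm.

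Choose the sign so that $\hat b^o\cdot b^o\ge0$. The last claim follows from the inequality
$$|y-y'|^2(|y|+|y'|)^2\le4\|yy^\top-y'y'^\top\|_F^2,\qquad y\cdot y'\ge0.\qquad\square$$

## Appendix C: Proofs of Theorem 4.1 and Corollary 4.2

The proof compares characteristic functions. We first show that large arguments can be ignored.

**Lemma C.1.** *For all $\varepsilon,A>0$,*
$$\big|\mathrm E\exp\{i\omega n^{\beta/2}(\bar X_n-\mu)\}\big|=O(n^{-A})\quad\text{uniformly for }n^\varepsilon\le|\omega|\le n^{1/2}.$$
*The bound is locally uniform in $\alpha\in(0,1/m)$. It remains true if $1/|a_m|$ and the moments of $X_0-\mu$ grow like powers of $\log n$.*

*Proof.* Fix a small $\varepsilon'\in(0,\varepsilon)$ and a large integer $j_0$. Let
$$L=\big\lceil n(n^{\varepsilon'}/|\omega|)^{2/(2-\beta)}\big\rceil,\qquad\lambda=\omega(L/n)^{1-\beta/2}.$$
For large $n$, we have $|\lambda|\asymp n^{\varepsilon'}$ and $n^{c_2}\le L\le n/j_0$, where $c_2=(1-\beta)/(2-\beta)$.

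Let $\phi$ be a tent function supported on $[0,1]$, and put $\phi_j(t)=c_3L^{-\alpha/2}\phi(t/L-j+1)$ for $j\le j_0$. By Lemma A.1(a), a small constant $c_3$ ensures that $\sum_j(k\cdot\phi_j)^2\le\|k\cdot\xi\|_2^2$ for all $k$. We can therefore write
$$\xi_t=\xi_t'+\sum_{j\le j_0}\zeta_j\phi_j(t),\qquad1\le t\le n,$$
with independent standard normal variables $\zeta_j$ that are independent of the Gaussian vector $\xi'$.

Given $\xi'$, the first $j_0$ consecutive blocks of length $L$ are independent and the remaining observations are fixed. By (A.2), block $j$ contributes the phase $\lambda(P_j+R_j)$. Here $\|R_j\|_p\lesssim L^{-c_1}$, and $P_j$ is a polynomial of degree $m$ in $\zeta_j$. Its leading coefficient is the deterministic number
$$\frac{a_mc_3^m}{m!\,L}\sum_{t=1}^L\phi(t/L)^m.$$

Van der Corput's lemma [21, Chapter VIII] states that $|\int_Be^{iP}|\le C_m|a|^{-1/m}$ for every interval $B$ and every real polynomial $P$ of degree $m$ with leading coefficient $a$. Integration by parts gives the same bound against the normal density. Hence
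$$\big\|\mathrm E[e^{i\lambda(P_j+R_j)}\mid\xi']\big\|_{j_0}\lesssim|\lambda|^{-1/m}+|\lambda|L^{-c_1}\lesssim n^{-\varepsilon'/m},$$
provided that $2\varepsilon'\le c_1c_2$. By Hölder's inequality, the characteristic function is $\lesssim n^{-j_0\varepsilon'/m}$. Take $j_0$ large. $\square$

**Proof of Theorem 4.1.** We work on the high-probability event of Lemma B.2 and hold all data-dependent numbers fixed. Expectations refer to fresh Gaussian series. By (4.1), $\hat a_k=O(\log n)$ and $1/\hat a_m=O(\log n)$.

For coefficients $a$ and a Gaussian series $\zeta$, put
$$W(a,\zeta)=n^{\beta/2-1}\sum_{t=1}^n\sum_{k\ge m}\frac{a_k}{k!}\zeta_t^{[k]}.$$
We must compare the laws of $W(a,\xi)$ and $W(\hat a,\xi^{\hat\nu})$. Let $d=m+\lceil2(1-\beta)/\alpha\rceil$, so that $d\alpha>1$ and $d-1\le K$. Write $W\approx W'$ if
$$|\mathrm Ee^{i\omega W}-\mathrm Ee^{i\omega W'}|\lesssim|\omega|(1+|\omega|)^d(\Delta+n^{\beta-1})\quad\text{for all }\omega.$$
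Let $a^-$ denote $a$ restricted to indices below $d$, and put $a_k'=\hat\sigma\ell^{k\alpha/2}\hat b_k$. We show that
$$W(a,\xi)\approx W(a^-,\xi)\approx W(a^-,\xi^\alpha)\approx W(a'^-,\xi^\alpha)\approx W(a',\xi^\alpha)\approx W(\hat a,\xi^{\hat\nu}).\tag{C.1}$$

*First and fourth links: removing high chaoses.* Let $W=W(a^-,\xi)$ and $Y=W(a,\xi)-W$. Since $d\alpha>1$, we have $\mathrm EY^2\le Cn^{\beta-1}$. By Taylor's formula, it suffices to bound $\mathrm E[e^{i\omega W}Y]$.

Put $\partial_t=\sum_{s=1}^n\gamma(s-t)\,\partial/\partial\xi_s$. Gaussian integration by parts, applied $d$ times, gives
$$\mathrm E[e^{i\omega W}Y]=n^{\beta/2-1}\sum_{t=1}^n\mathrm E\big[G_d(\xi_t)\,\partial_t^de^{i\omega W}\big],\qquad G_d(\xi_t)=\sum_{k\ge d}\frac{a_k}{k!}\xi_t^{[k-d]},$$
where $\|G_d(\xi_t)\|_2\le C$.

Write $W=n^{\beta/2-1}\sum_sP(\xi_s)$ for a polynomial $P$. Then $\partial_t^jW=n^{\beta/2-1}\sum_s\gamma(s-t)^jP^{(j)}(\xi_s)$. For $1\le j<m$, the polynomial $P^{(j)}$ has Hermite rank at least $m-j$. Hölder's inequality in $s'$ gives
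$$\|\partial_t^jW\|_2^2\lesssim n^{\beta-2}\sum_{s,s'}|\gamma(s-t)|^j|\gamma(s'-t)|^j|\gamma(s-s')|^{m-j}\lesssim n^{-j\alpha}.$$
For $j\ge m$, the triangle inequality gives $\|\partial_t^jW\|_2\lesssim n^{\beta/2}(n^{-j\alpha}+n^{-1})$. By hypercontractivity, in both cases
$$\|\partial_t^jW\|_p\lesssim n^{-j\alpha/2}+n^{\beta/2-1}.$$
The chain rule now yields $\|\partial_t^de^{i\omega W}\|_2\lesssim(1+|\omega|)^d(n^{-d\alpha/2}+n^{\beta/2-1})$. Since $(d-m)\alpha/2\ge1-\beta$, we obtain
$$|\mathrm E[e^{i\omega W}Y]|\lesssim(1+|\omega|)^dn^{\beta-1}.$$
The same argument applies to $(a',\xi^\alpha)$, because $a_k'=O(\log n)$.

*Second link: changing the short-memory structure.* Let $f^\circ=\min(f,g_\alpha)$. Write $\xi=\xi^\circ+\xi''$, with independent Gaussian summands of spectral densities $f^\circ$ and $f-f^\circ$. Then $W^\circ\equiv W(a^-,\xi^\circ)$ is the conditional expectation of $W=W(a^-,\xi)$ given $\xi^\circ$.

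The function $f-f^\circ$ is bounded. So is the difference of convolution powers $f^{*k}-(f^\circ)^{*k}$ on the circle, since it is the convolution of $f-f^\circ$ with an integrable function. Consequently,
$$\mathrm E(W-W^\circ)^2=n^{\beta-2}\sum_{m\le k<d}\frac{a_k^2}{k!}\int\Big|\sum_{t=1}^ne^{it\lambda}\Big|^2\big(f^{*k}-(f^\circ)^{*k}\big)\,d\lambda\le Cn^{\beta-1}.$$
The linear Taylor term has conditional mean zero, so the characteristic functions differ by at most $C\omega^2n^{\beta-1}$. The same comparison holds between $\xi^\alpha$ and $\xi^\circ$.

*Third link: changing the coefficients.* The two variables are $\sum_kb_kY_k$ and $\sum_k\hat b_kY_k$, summed over $m\le k<d$, where
$$Y_k=\frac{\hat\sigma\ell^{k\alpha/2}n^{\beta/2-1}}{k!}\sum_{t=1}^n(\xi_t^\alpha)^{[k]}.$$
Since $(k-m)\alpha/2<1-\beta$,
$$\|Y_k\|_2\lesssim\ell^{(k-m)\alpha/2}\big(n^{-(k-m)\alpha/2}+n^{-(1-\beta)/2}\big)\lesssim1.$$
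By Lemma B.2, changing the even coefficients costs $\lesssim|\omega|\Delta$.

The symmetry $\xi^\alpha\mapsto-\xi^\alpha$ shows that the characteristic function is an even function of the vector $y$ of odd coefficients. Its Hessian in $y$ is $\lesssim\omega^2$, so its gradient is $\lesssim\omega^2|y|$. Changing the odd coefficients therefore costs
$$\lesssim\omega^2|\hat b^o-b^o|\,(|\hat b^o|+|b^o|)\lesssim\omega^2\Delta.$$

*Fifth link: changing the exponent.* We have $|\hat a_k-a_k'|\lesssim\Delta$, so $\|W(\hat a,\xi^\alpha)-W(a',\xi^\alpha)\|_2\lesssim\Delta$.

Represent all the series $\xi^\nu$ by one spectral white noise. The average of $(\xi_t^\nu)^{[k]}$ is then a multiple integral with kernel
$$\frac1n\sum_{t=1}^ne^{it(\lambda_1+\cdots+\lambda_k)}\prod_{j=1}^k\sqrt{g_\nu(\lambda_j)}.$$
For small $\varepsilon$ and $|\nu-\alpha|\le\varepsilon/2$, both $\sqrt{g_\nu}$ and $|\partial_\nu\sqrt{g_\nu}|$ are at most $C_\varepsilon\sqrt{g_{\alpha-\varepsilon}}$. For $k\geq m$, the averages at $\hat\nu$ and $\alpha$ thus differ in $L^2$ by at most $C_\varepsilon|\hat\nu-\alpha|n^{-m(\alpha-\varepsilon)/2}$. Hence $\|W(\hat a,\xi^{\hat\nu})-W(\hat a,\xi^\alpha)\|_2\lesssim\Delta$. This completes (C.1).

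*Conclusion.* Let $F,F'$ be distribution functions with characteristic functions $\varphi,\varphi'$, and let $\mathcal Q$ be the largest mass that $F$ gives to an interval of length $1/T$. Esseen's inequalities [19, Chapters III and V] state that
$$\|F-F'\|_\infty\le C\int_{-T}^T\frac{|\varphi-\varphi'|}{|\omega|}\,d\omega+C\mathcal Q,\qquad\mathcal Q\le\frac CT\int_{-T}^T|\varphi|\,d\omega.$$
Apply them to $W(a,\xi)$ and $W(\hat a,\xi^{\hat\nu})$, with $T=n^{1/3}$. Lemma C.1 applies to both variables, because $n^{m\hat\nu/2}/n^{\beta/2}\asymp1$. It shows that $\mathcal Q\lesssim n^{-1/3}$ and that the range $|\omega|\ge n^\varepsilon$ is negligible. By (C.1), the range $|\omega|<n^\varepsilon$ contributes $\lesssim n^{(d+1)\varepsilon}(\Delta+n^{\beta-1})$. As $\varepsilon$ is arbitrary, the theorem follows. $\square$

**Proof of Corollary 4.2.** The bound on $\mathcal Q$ shows that the jumps of $F_n$ are $\lesssim n^{-1/3}$. So the law of $F_n(\bar X_n-\mu)$ is within that Kolmogorov distance of the uniform law. By Theorem 4.1, $\pi_n(\mu)-F_n(\bar X_n-\mu)\lesssim\rho_n$. By (A.2) and Theorem 3.3, $\mu\in\Theta_n$ w.h.p. These facts prove the probability statements.

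For $\theta\in\Theta_n$, we have $|\theta-\mu|\lesssim n^{-\beta/3}$. Theorem 4.1 gives $\|\hat F_\theta-F_n\|_\infty\lesssim\rho_n+n^{-\beta/6}$ simultaneously for these $\theta$, which proves the inclusions. $\square$

## Appendix D: Proof of Theorem 4.3

We use the two-point bound [24, Section 2.4]. If two data laws have Kullback–Leibler divergence at most $C$, every estimator errs by at least half the distance between their targets, with probability at least $e^{-C}/4$, under one of the two laws.

**(i)** Compare $G(z)=e^z$ with $G(z)=e^{z+u}$, where $u=(\log2)/j$ and $j=\lceil n^{\alpha/2}\rceil$. Let $\Sigma$ be the covariance matrix of $Z_1,\ldots,Z_n$. The divergence is $u^2\mathbf 1^\top\Sigma^{-1}\mathbf 1/2$, which is at most $Cu^2n^\alpha\le C$ by Lemma A.1(a).

The targets are the laws of $S$ and $e^uS$, where $S=\bar X_n-\mu$ in the first model. The Kolmogorov distance $d_K$ is scale invariant, so $d_K(S,2S)\le j\,d_K(S,e^uS)$. Since $n^{\alpha/2}S$ has a non-degenerate normal limit, $d_K(S,2S)\ge c$. Thus the targets are at least $cn^{-\alpha/2}$ apart.

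**(ii)** Take $G=H_m$, so that $\mu=0$. Let $\lambda=n^{-1/3}$ and $w(s)=s^{\alpha-1}e^{-s}/\Gamma(\alpha)$. Let $\chi=1_{(0,\lambda]}-c_n1_{(\lambda,2\lambda]}$, where the bounded constant $c_n$ makes $\int\chi w=0$. For $i=0,1$, define
$$\gamma_i(k)=\int_0^\infty e^{-s|k|}\big(1+i\lambda\chi(s)\big)w(s)\,ds.$$
For large $n$, both are correlation functions, and $\gamma_0(k)=(1+|k|)^{-\alpha}$. Moreover,
$$0\le(1+\lambda)\gamma_0(k)-\gamma_1(k)\le C\lambda k^{-\alpha}\min\{1,1/(\lambda k)\},\qquad k\ge1.\tag{D.1}$$
The spectral density of $e^{-s|k|}$ is of order $s/(s^2+x^2)$ for $s\le1$. Hence the spectral densities $f_i$ of $\gamma_i$ satisfy
$$f_0(x)\asymp|x|^{\alpha-1},\qquad|h(x)|\le C\lambda\min\{1,\lambda/|x|\},\qquad h\equiv f_1/f_0-1.$$
Both processes therefore satisfy (C1), with $C_0=1$ and $C_0=1+\lambda$.

Let $\Sigma_i$ be the two Gaussian covariance matrices. The matrix $B=\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ represents multiplication by $h$ in $L^2(f_0)$, compressed to $\mathrm{span}(e^{ix},\ldots,e^{inx})$. Its operator norm is $O(\lambda)$, so the divergence is at most $C\|B\|_F^2$. Applying $G$ cannot increase the divergence.

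For an orthonormal basis $p_j$ of this span, Lemma A.1(a) gives $\sum_j|p_j(x)|^2\le C(n^\alpha+n|x|^{1-\alpha})$. Thus
$$\|B\|_F^2\le\int h^2\sum_j|p_j|^2f_0\,dx\le C\lambda^2\big(n\lambda+(n\lambda)^\alpha\big)\le C.$$

Let $S_i$ have the law of $n^{\beta/2}\bar X_n$ in model $i$. Then $\mathrm ES_i^2=m!\,n^{\beta-2}\sum_{s,t}\gamma_i(s-t)^m\asymp1$. By (D.1),
$$\mathrm ES_1^2=(1+\lambda)^m\,\mathrm ES_0^2+O\big(\lambda(n\lambda)^{\beta-1}\big),$$
so $\mathrm ES_1^2-\mathrm ES_0^2\ge c\lambda$. All moments of $S_i$ are bounded, by (A.2). Truncating at $n^{\varepsilon/4}$ gives
$$c\lambda\le2n^{\varepsilon/2}d_K(S_0,S_1)+O(1/n).$$
The targets are therefore at least $2n^{-1/3-\varepsilon}$ apart for large $n$. $\square$
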